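\documentclass[11pt]{article}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\re}{\operatorname{Re}}

\title{Least Factor Counts of Oscillatory Matrices and Oscillatory
Group Elements with a Prescribed Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

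\begin{document}
\maketitle

\begin{abstract}
We study the least number \(L(m)\) of elementary upper factors in an
oscillatory matrix, or in an oscillatory element of a simple Lie group,
whose \(m\)th power is totally positive. Let \(d_1,\ldots,d_r\) be the
degrees of the Weyl group, and put
\[
 \Lambda_p=\sum_{i=1}^r\left(\left\lfloor\frac{d_i-1}{p}\right\rfloor
 +\left\lceil\frac{d_i-1}{p}\right\rceil\right).
\]
We prove that \(L(m)=\Lambda_{2m}\) for every \(m\) in types \(B_r\),
\(C_r\), \(D_r\) with \(r\) even, \(E_6\), \(E_7\), \(E_8\), \(F_4\)
and \(G_2\). In type \(D_r\) with \(r\) odd, \(L(m)\) is
\(\Lambda_{2m}\) or \(\Lambda_{2m}-1\).

For matrices of order \(n\), where the degrees are \(2,\ldots,n\), we
prove
\[
 \Lambda_{2m+1}\le L(m)\le\Lambda_{2m}.
\]
Thus the least exponent attainable with any given number of factors is
determined to within one, and \(L(m)\) is determined asymptotically,
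uniformly in \(m\). The value \(\Lambda_{2m}\) is attained by a
symmetric integer matrix of determinant one. It is the exact minimum for
infinitely many \(n\) at each \(m\), and among mirror-symmetric factor
patterns of every even order. Whether it is always the minimum is left
open.

When the longest element of the Weyl group is \(-1\), we also find the
exponent of every oscillatory element. Each triangular side reduces to an
elliptic conjugacy class, and the exponent is \(\lceil k/2\rceil\), where
\(k\) is the largest order of an eigenvalue in the two classes. The
exponents that occur are exactly the numbers \(\lceil k/2\rceil\) with
\(k\ge2\) dividing a degree.
\end{abstract}

\section{Introduction}
\label{sec:1}

A real square matrix is called \emph{totally nonnegative} (TN) when it has
no negative minor, and \emph{totally positive} (TP) when each of its minors
is positive. It is \emph{oscillatory} when it is TN and has a TP power.
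Its \emph{exponent} is then
\[
 e(A)=\min\{m\ge1:A^m\text{ is TP}\}.
\]
In order \(n\), the bound \(e(A)\le n-1\) is due to Gantmacher and Krein
\cite{GantmacherKrein}. Lusztig carried total positivity over to reductive
groups \cite{Lusztig}. Fomin and Zelevinsky defined oscillatory elements
in that setting and found the largest exponent in each simple group
\cite[Theorems~3.4 and~3.5]{FominZelevinsky}.

An oscillatory matrix is a product of a positive diagonal matrix and
elementary bidiagonal factors, at least \(n-1\) on each triangular side.
A small exponent requires many factors. Fallat and Liu showed that
\(e(A)\ge\lceil n/2\rceil\) when each side has exactly \(n-1\) factors
\cite[Theorem~16]{FallatLiu}. Zarai and Margaliot computed the exponent for
other factor patterns and asked how to obtain it from the factorization in
general \cite[Section~4]{ZaraiMargaliot}.

Xie described, in terms of the factor lists, the first power \(e_k(A)\) at
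which all minors of order \(k\) are positive \cite{XieProfiles}. For a
symmetric matrix with \(L\) upper factors, Xie then proved
\begin{equation}
\label{eq:xie}
 \sum_{k=1}^{n-1}e_k(A)\ge\binom n2
 -\left\lfloor\frac{n-1}2\right\rfloor(L-n+1)
\end{equation}
\cite[Corollary~3.13]{XieSparsity}. This estimate is sharp at \(L=n\), and
it gives no information once \(L\ge2n\). Counting factors in \(A^m\) gives
the other available bound, \(mL\ge\binom n2\). In any Weyl group the
counting bound is attained when \(2m\) is a regular number in the sense of
Springer \cite{Springer}; this is related to the roots of the full twist
found by Brou\'e and Michel \cite{BroueMichel}. For other \(m\) it can be
too small by a fixed proportion.

Several of our tools come from work with other aims. Geck and Pfeiffer
reduced Weyl group elements to minimal length by cyclic shifts
\cite[Section~3.2]{GeckPfeiffer}. He and Nie gave a geometric proof
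\cite{HeNie}, and He applied the reduction to the \(0\)-Hecke algebra
\cite{HeCocenter}. Goresky, Kottwitz and MacPherson studied arcs in a
Cartan subalgebra through the Jacobian of the basic invariants \cite{GKM}.
The braids of such arcs appear in \cite{Duan,JKLT}. Cyclically symmetric
configurations of subspaces and flags were studied by Karp, Fraser and
Mizuno \cite{Karp,Fraser,Mizuno}.

We take up two questions. How few factors suffice for a prescribed
exponent, and what invariant of a factorization determines the exponent?
Theorem~\ref{thm:count} answers the first for every simple group outside
type \(A\) and type \(D\) of odd rank. Proposition~\ref{prop:D} and
Theorem~\ref{thm:matrix} give two-sided bounds in those two types; the
bounds are close but do not always coincide. Theorem~\ref{thm:exponent}
answers the second question whenever the longest element is \(-1\).

\section{Preliminaries}
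\label{sec:2}

Let \(G\) be a simply connected complex simple group of rank \(r\), with
opposite Borel subgroups \(B,B_-\) and maximal torus \(T=B\cap B_-\). Write
\(x_i(a)\) and \(x_{\bar\imath}(a)\) for the elementary upper and lower
factors. In \(SL_n\) these are \(I+aE_{i,i+1}\) and its transpose. The TN
elements are the products of such factors with \(a>0\) and of positive
elements of \(T\). The TP elements are the TN elements in
\(Bw_0B\cap B_-w_0B_-\). Positive scalar multiples do not affect exponents,
so \(SL_n\) covers the matrix case.

The Weyl group \(W\) has simple reflections \(s_1,\ldots,s_r\), length
function \(\ell\), Bruhat order \(\le\), and longest element \(w_0\) of
length \(N\). It acts on a Euclidean space \(V\) of dimension \(r\), with
root system \(\Phi\) and open fundamental chamber \(C\). We have
\(w_0=-1\) except in types \(A_r\) with \(r\ge2\), \(D_r\) with \(r\) odd,
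and \(E_6\).

\begin{definition}[Demazure product]
The product \(*\) is the associative operation on \(W\) for which
\(w*s_i\) is the longer of \(w\) and \(ws_i\). For a list
\(Q=(i_1,\ldots,i_L)\), put \(\langle Q\rangle=s_{i_1}*\cdots*s_{i_L}\).
For \(w\in W\), put
\[
 e(w)=\min\{m\ge1:w^{*m}=w_0\}.
\]
\end{definition}

The element \(\langle Q\rangle\) is the largest ordinary product of a
sublist of \(Q\), and some sublist is a reduced list for it. If \(P_i\) are
the minimal parabolic subgroups, then \(P_{i_1}\cdots P_{i_L}\) is the
closure of \(B\langle Q\rangle B\). The number \(e(w)\) is finite exactly
when every index occurs in a reduced list for \(w\).

\begin{theorem}[{\cite[Sections~4 and~6]{FominZelevinsky}}]
\label{thm:FZ}
Let \(A\) be a TN element of \(BuB\cap B_-vB_-\). In every positive
factorization of \(A\), the lower and upper index lists have Demazure
products \(u\) and \(v\). There is a positive factorization in which both
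lists are reduced. Moreover, \(A^m\) is TP if and only if
\(u^{*m}=v^{*m}=w_0\).
\end{theorem}

Thus \(e(A)=\max\{e(u),e(v)\}\).

\begin{definition}[Least factor count]
For \(m\ge1\), put
\[
 L(m)=\min\{\ell(w):w\in W,\ e(w)\le m\}.
\]
\end{definition}

By Theorem~\ref{thm:FZ}, this is the least number of upper factors in an
oscillatory element of exponent at most \(m\). The least total number of
elementary factors is \(2L(m)\). Both minima are attained by \(U^TU\), where
\(U\) is the product of the \(x_i(1)\) along an optimal list. In the matrix
case \(U^TU\) is a symmetric integer matrix of determinant one. There
\(L(m)\) is also the least number of adjacent comparators in a network that
sorts when it is repeated \(m\) times. Clearly
\begin{equation}
\label{eq:trivial}
 L(m)\ge\max\{r,N/m\}.
\end{equation}

Let \(f_1,\ldots,f_r\) be basic homogeneous invariants of \(W\), of degrees
\(d_1,\ldots,d_r\). The map \((f_1,\ldots,f_r)\) is onto, its fibers are
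the \(W\)-orbits, and its Jacobian is a nonzero multiple of
\(\prod_{\alpha>0}\alpha\). All degrees are even when \(w_0=-1\)
\cite[Chapter~3]{Humphreys}. For an integer \(p\ge2\), put
\[
 \Gamma_p=2\sum_{i=1}^r\left\lceil\frac{d_i}p\right\rceil-r,
 \qquad
 \Lambda_p=\sum_{i=1}^r\left(\left\lfloor\frac{d_i-1}{p}\right\rfloor
 +\left\lceil\frac{d_i-1}{p}\right\rceil\right).
\]
Both are nonincreasing in \(p\), and
\(\Gamma_p-\Lambda_p=\#\{i:p\mid d_i-1\}\). In particular,
\(\Lambda_{2m}=\Gamma_{2m}\) when \(w_0=-1\).

Write \(w\to w'\) if \(w'\) is obtained from \(w\) by a sequence of
conjugations by simple reflections, none of which increases the length.
An element is \emph{elliptic} if it does not have the eigenvalue one on
\(V\).

\begin{theorem}[{\cite[Section~3.2]{GeckPfeiffer};
\cite[Proposition~1.2, Theorem~3.1 and Section~4]{HeNie}}]
\label{thm:GP}
Let \(w\in W\).
\begin{enumerate}
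\item[(i)] There is an element \(w'\) of minimal length in the conjugacy
class of \(w\) with \(w\to w'\).
\item[(ii)] If \(w\) is elliptic and \(w,w'\) both have minimal length in
this class, then \(w\to w'\).
\item[(iii)] Let \(\theta\in[0,\pi]\) be least such that
\(e^{\ii\theta}\) is an eigenvalue of \(w\). There are \(w'\) with
\(w\to w'\) and a nonzero \(y\in\overline C\) such that the angle between
\(y\) and \(w'y\) is \(\theta\).
\end{enumerate}
\end{theorem}

The following fixed-point statement is standard.

\begin{lemma}
\label{lem:fixed}
An automorphism of finite order of an irreducible unirational complex
projective variety has a fixed point.
\end{lemma}

\begin{proof}
By equivariant resolution \cite{AbramovichWang}, we may assume that the
variety is smooth. The higher cohomology of its structure sheaf then
vanishes \cite{Serre}, so the holomorphic Lefschetz number is one. This
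number is zero for an automorphism without fixed points \cite{AtiyahBott}.
\end{proof}

\section{Factor lists from algebraic arcs}
\label{sec:3}

\subsection{Galleries and arcs}

A list \(Q=(i_1,\ldots,i_L)\) defines the gallery of chambers
\(s_{i_1}\cdots s_{i_j}C\), \(0\le j\le L\). Its \(j\)th step crosses the
hyperplane of the root
\(\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}\). The list need not be
reduced.

\begin{lemma}
\label{lem:cross}
If the gallery of \(Q\) crosses every reflecting hyperplane, then
\(\langle Q\rangle=w_0\).
\end{lemma}

\begin{proof}
Choose representatives \(\dot s_i\in P_i\), and consider the map
\[
 \C^{2L}\times T\longrightarrow G,\qquad
 (a,b,h)\longmapsto
 \prod_{j=1}^L\bigl(x_{i_j}(a_j)\,x_{\overline{i_j}}(b_j)\,
 \dot s_{i_j}\bigr)\cdot h .
\]
Translate its differential at \((0,0,1)\) on the right to the identity.
The image contains the Lie algebra of \(T\) and the root spaces of all
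\(\pm\beta_j\). By hypothesis these span the Lie algebra of \(G\).
The map takes values in \(P_{i_1}\cdots P_{i_L}\), so this set has
dimension \(\dim G\). Hence \(\langle Q\rangle=w_0\).
\end{proof}

\begin{definition}[Arcs]
For \(w\in W\), a \emph{\(w\)-arc} is a finite sum
\[
 \gamma(t)=\sum_\nu t^\nu v_\nu,\qquad
 v_\nu\in V\otimes\C,\qquad wv_\nu=e^{2\pi\ii\nu}v_\nu,
\]
over positive rational numbers \(\nu\). Its \emph{order} is the least
\(\nu\) with \(v_\nu\ne0\). It is \emph{regular} if
\(\alpha(\gamma(t))\ne0\) for every root \(\alpha\). In that case let
\(c_\alpha t^{\nu_\alpha}\) be the lowest term of \(\alpha(\gamma(t))\),
and put
\[
 \omega(\gamma)=\sum_{\alpha\in\Phi}\nu_\alpha .
\]
\end{definition}

The next lemma reads a list from the real part of an arc. Related
constructions of braids are given in \cite{Duan,JKLT}.

\begin{lemma}
\label{lem:list}
Let \(\gamma\) be a regular \(w\)-arc of order at least \(1/(2m)\).
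There is a list \(Q\) of length \(\omega(\gamma)\) whose ordinary product
is conjugate to \(w\) and for which \(e(\langle Q\rangle)\le m\).
In particular, \(L(m)\le\omega(\gamma)\).
\end{lemma}

\begin{proof}
Let \(M\) be a common denominator of the powers of \(t\) in \(\gamma\).
Choose \(\phi_0\) with
\(\re(c_\alpha e^{2\pi\ii\nu_\alpha\phi_0})\ne0\) for every root. For
small \(\varepsilon>0\), put
\[
 y(\phi)=\re\sum_\nu\varepsilon^\nu e^{2\pi\ii\nu\phi}v_\nu .
\]
Then \(y(\phi+1)=wy(\phi)\), and
\begin{equation}
\label{eq:rotation}
 \alpha(y(\phi))=\varepsilon^{\nu_\alpha}
 \re\bigl(c_\alpha e^{2\pi\ii\nu_\alpha\phi}h_\alpha(\phi)\bigr).
\end{equation}
Here \(h_\alpha\) has period \(M\), and \(h_\alpha\to1\) and
\(h_\alpha'\to0\) uniformly as \(\varepsilon\to0\).

For small \(\varepsilon\), the argument of the complex number in
\eqref{eq:rotation} is therefore strictly increasing. It gains
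\(2\pi M\nu_\alpha\) in a period. Thus \(\alpha(y)\) has exactly
\(2M\nu_\alpha\) zeros in a period, and it changes sign at each.
In total, \(y\) makes \(M\omega(\gamma)\) hyperplane crossings in a period.
Since \(y(\phi+1)=wy(\phi)\), it makes \(\omega(\gamma)\) crossings in
each half-open interval of length one.

Every hyperplane is crossed in \((\phi_0,\phi_0+m)\), again for small
\(\varepsilon\). Indeed, if \(2m\nu_\alpha>1\), the argument gains more
than \(\pi\) on this interval. If \(2m\nu_\alpha=1\), the choice of
\(\phi_0\) gives opposite signs at its two ends.

The point \(y(\phi_0)\) lies in an open chamber. After conjugating \(w\)
and \(\gamma\), we may assume that this chamber is \(C\). The hyperplanes
crossed at a given instant are exactly those separating the chambers
before and after that instant. Join these two chambers by a minimal
gallery. On \([\phi_0,\phi_0+1]\), this gives a gallery from \(C\) to
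\(wC\), with a list \(Q\) of length \(\omega(\gamma)\).
Its translates by \(1,w,\ldots,w^{m-1}\) form the gallery of the
\(m\)-fold repetition of \(Q\). That gallery crosses the same hyperplanes
as \(y\) on \([\phi_0,\phi_0+m]\), hence all of them.
Lemma~\ref{lem:cross} gives \(\langle Q\rangle^{*m}=w_0\).
\end{proof}

\subsection{Arcs and the degrees}

The Jacobian computation in the next proof is of the kind used in
\cite{GKM}.

\begin{lemma}
\label{lem:jacobian}
Let \(p\ge2\).
\begin{enumerate}
\item[(i)] For some \(w\in W\), there is a regular \(w\)-arc \(\gamma\)
of order at least \(1/p\) with \(\omega(\gamma)\le\Gamma_p\).
\item[(ii)] If \(w\) is elliptic and all its eigenvalues have order at
most \(p\), then every regular \(w\)-arc satisfies
\(\omega(\gamma)\ge\Gamma_p\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(a_i=\lceil d_i/p\rceil\). For \(w\in W\), choose an eigenbasis
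\(z_1,\ldots,z_r\) of \(V\otimes\C\). Let \(\lambda_k\) be the least
number that is at least \(1/p\) and satisfies
\(wz_k=e^{2\pi\ii\lambda_k}z_k\). The \(w\)-arcs of order at least
\(1/p\), together with zero, form the space
\[
 \mathcal X_w=\bigoplus_{k=1}^r t^{\lambda_k}\C[t]\,z_k .
\]
Nonreal eigenvalues occur in conjugate pairs, so
\(\sum_k\lambda_k\ge r/2\). Under the hypothesis of (ii), every
\(\lambda_k\) is less than one. In that case \(\sum_k\lambda_k=r/2\), and
\(\mathcal X_w\) contains all \(w\)-arcs.

Let \(\gamma\in\mathcal X_w\). The substitution
\(t^\nu\mapsto e^{2\pi\ii\nu}t^\nu\) sends \(\gamma\) to \(w\gamma\), so
\(f_i(\gamma)\) contains only integer powers of \(t\). Its order is at
least \(d_i/p\). Hence \(t^{-a_i}f_i(\gamma)\) is a polynomial in \(t\).
So is its derivative with respect to \(\gamma\) in the direction
\(t^{\lambda_k}z_k\), namely
\[
 J_{ik}(t)=t^{\lambda_k-a_i}(\partial_{z_k}f_i)(\gamma(t)).
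\]
By the Jacobian formula, \(\gamma\) is regular if and only if
\(\det J\ne0\), and then
\begin{equation}
\label{eq:jacobian}
 \omega(\gamma)=2\sum_ia_i-2\sum_k\lambda_k
 +2\operatorname{ord}_t\det J .
\end{equation}
This proves (ii). For (i), it is enough to find \(w\) and \(\gamma\)
with \(\det J(0)\ne0\).

Let \(\varphi_w(\gamma)\in\C^r\) be the vector of constant terms of the
polynomials \(t^{-a_i}f_i(\gamma)\). It depends polynomially on finitely
many coefficients of \(\gamma\). Given a nonzero \(c\in\C^r\), solve
\[
 f_i(\gamma)=c_it^{a_i}\qquad(1\le i\le r)
\]
over the algebraically closed field of Puiseux series. The substitution
above fixes the right-hand sides, so it sends the solution \(\gamma\) to
\(w\gamma\) for some \(w\in W\). If \(t^\nu v\) is the lowest term of
\(\gamma\), then \(f_i(v)\ne0\) for some \(i\). Thus \(\nu d_i=a_i\) and
\(\nu\ge1/p\). A sufficiently long truncation of \(\gamma\) therefore lies
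in \(\mathcal X_w\) and is sent to \(c\) by \(\varphi_w\).

The images of the finitely many maps \(\varphi_w\) consequently cover
\(\C^r\). One of these maps is dominant, so its differential is onto at
some \(\gamma\). The derivative in the direction \(t^{\lambda_k+j}z_k\) is
the \(k\)th column of \(J(0)\) when \(j=0\), and is zero when \(j\ge1\).
Hence \(J(0)\) is invertible.
\end{proof}

Lemmas~\ref{lem:list} and~\ref{lem:jacobian} give, in every type,
\begin{equation}
\label{eq:upper}
 L(m)\le\Gamma_{2m}.
\end{equation}
Recall that \(2m\) is a \emph{regular number} if some \(w\) has an
eigenvector \(v\), with eigenvalue \(e^{\pi\ii/m}\), lying on no reflecting
hyperplane. The arc \(t^{1/(2m)}v\) and \eqref{eq:trivial} then give
\begin{equation}
\label{eq:regular}
 L(m)=N/m\qquad\text{if \(2m\) is regular.}
\end{equation}

We also need to pass from an element to an arc. For a \(W\)-stable set of
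roots \(\Psi\), let \(\ell_\Psi(w)\) count the hyperplanes of roots in
\(\Psi\) that separate \(C\) from \(wC\). Thus \(\ell_\Phi=\ell\).
The proof below is a discrete form of the Sturm--Hurwitz argument; compare
the length formula in \cite[Section~2]{HeNie}.

\begin{lemma}
\label{lem:sturm}
For every elliptic \(w\), there is a regular \(w\)-arc \(\gamma\) such that
\[
 \sum_{\alpha\in\Psi}\nu_\alpha\le\ell_\Psi(w)
\]
for every \(W\)-stable set of roots \(\Psi\). In particular,
\(\omega(\gamma)\le\ell(w)\).
\end{lemma}

\begin{proof}
Choose \(y\in C\) and write \(y=\re\sum_\lambda v_\lambda\), where
\(0<\lambda\le1/2\) and \(wv_\lambda=e^{2\pi\ii\lambda}v_\lambda\).
Put \(\gamma=\sum_\lambda t^\lambda v_\lambda\). This arc is regular,
since no root vanishes at \(y\).

Let \(M\) be the order of \(w\). For a root \(\alpha\), the sequence
\[
 u_j=\alpha(w^jy)=\re\sum_\lambda e^{2\pi\ii\lambda j}\alpha(v_\lambda)
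\]
has period \(M\) and no zero term. Suppose that it changes sign
\(2h_\alpha\) times in a period, at the half-integers \(\kappa_a\). Put
\[
 P(j)=\prod_{a=1}^{2h_\alpha}\sin\frac{\pi(j-\kappa_a)}M .
\]
All the products \(u_jP(j)\) have the same strict sign, so their sum over
a period is nonzero. On the other hand, \(P(j)\) is a linear combination
of the functions \(e^{2\pi\ii bj/M}\) with \(|b|\le h_\alpha\le M/2\).
By orthogonality, \(\alpha(v_\lambda)\ne0\) for some
\(\lambda\le h_\alpha/M\). Hence \(\nu_\alpha\le h_\alpha/M\).

Exactly \(\ell_\Psi(w)\) hyperplanes of \(\Psi\) separate \(w^jC\) from
\(w^{j+1}C\), for every \(j\). The sum of \(2h_\alpha\) over the positive
roots of \(\Psi\) is therefore \(M\ell_\Psi(w)\), and the assertion
follows.
\end{proof}

\section{Exponents and factor counts in simple groups}
\label{sec:4}

\subsection{The exponent when the longest element is central}

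Let \(s\) be a simple reflection. A \emph{shift} replaces \(w=su\) by
\(u*s\), or \(w=us\) by \(s*u\), where \(\ell(w)=\ell(u)+1\).
In terms of lists, one end factor moves to the other end and is dropped if
it has become redundant. Shifts increase neither \(\ell\) nor any
\(\ell_\Psi\), and they preserve the set of indices that occur.

Suppose that \(sws\ne w\) and \(\ell(sws)\le\ell(w)\). Then \(sw<w\) or
\(ws<w\). The corresponding shift gives \(sws\) if
\(\ell(sws)=\ell(w)\), and an element of length \(\ell(w)-1\) otherwise.
By Theorem~\ref{thm:GP}(i), shifts therefore carry every \(w\) to an
element of minimal length in its own conjugacy class. We call any such
element a \emph{reduction} of \(w\). Its class does not depend on the
choices \cite[Section~6]{HeCocenter}, but we shall not use this fact.

The next observation is the rotation property of words containing
\(w_0\); see \cite{CeballosLabbeStump}.

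\begin{lemma}
\label{lem:shift}
If \(w_0=-1\), then \(e(s*u)=e(u*s)\) for every simple reflection \(s\)
and every \(u\in W\). Thus shifts preserve \(e\).
\end{lemma}

\begin{proof}
Put \(z=u*(s*u)^{*(m-1)}\). Then \((s*u)^{*m}=s*z\) and
\((u*s)^{*m}=z*s\). The first equals \(w_0\) exactly when
\(z\in\{w_0,sw_0\}\), and the second exactly when \(z\in\{w_0,w_0s\}\).
These two sets are equal.
\end{proof}

For \(w\in W\), let \(k(w)\) be the largest order of an eigenvalue of
\(w\). This invariant is called the cyclotomic level in
\cite{ShanYanZhao}. The characteristic polynomial of \(w\) has rational
coefficients, so \(e^{2\pi\ii/k(w)}\) is itself an eigenvalue.

\begin{theorem}
\label{thm:exponent}
Suppose that \(w_0=-1\). Let \(e(w)\) be finite, and let \(w'\) be a
reduction of \(w\). Then \(w'\) is elliptic and
\[
 e(w)=\left\lceil\frac{k(w')}2\right\rceil .
\]
Consequently, an oscillatory element \(A\) of \(BuB\cap B_-vB_-\) has
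exponent
\[
 e(A)=\left\lceil\frac{\max\{k(u'),k(v')\}}2\right\rceil,
\]
where \(u',v'\) are reductions of \(u,v\).
\end{theorem}

\begin{proof}
Put \(m=e(w)\). Apply Theorem~\ref{thm:GP}(iii) to \(w'\), obtaining
\(w''\), \(y\) and \(\theta\). Since \(w'\) has minimal length, the
conjugations from \(w'\) to \(w''\) preserve length and are shifts.
Lemma~\ref{lem:shift} gives \(e(w'')=m\). Hence
\(w_0=u_1\cdots u_m\) for some elements \(u_j\le w''\).

As \(y\in\overline C\), the vector \(u_jy-w''y\) is a nonnegative
combination of positive roots. Thus \((y,u_jy)\ge(y,w''y)\), and the angle
between \(y\) and \(u_jy\) is at most \(\theta\). The triangle inequality
on the sphere gives
\[
 \pi=\angle(y,w_0y)\le\sum_{j=1}^m\angle(y,u_jy)\le m\theta .
\]
In particular \(\theta>0\), so \(w'\) is elliptic and
\(\theta=2\pi/k(w')\). This proves \(k(w')\le2m\).

For the reverse inequality, put \(m'=\lceil k(w')/2\rceil\).
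Lemma~\ref{lem:sturm} gives a regular \(w'\)-arc \(\gamma\) with
\(\omega(\gamma)\le\ell(w')\). Its order is at least
\(1/k(w')\ge1/(2m')\). By Lemma~\ref{lem:list}, there is a list \(Q\) of
length at most \(\ell(w')\), with ordinary product \(z\) conjugate to
\(w'\) and with \(e(\langle Q\rangle)\le m'\). Minimality of
\(\ell(w')\) forces \(Q\) to be reduced and \(z=\langle Q\rangle\) to have
minimal length. Theorem~\ref{thm:GP}(ii) joins \(w'\) to \(z\) by shifts.
Therefore \(m=e(z)\le m'\).

The formula for \(e(A)\) follows from Theorem~\ref{thm:FZ}.
\end{proof}

\subsection{Least factor counts}

\begin{theorem}
\label{thm:count}
Let \(G\) have type \(B_r\), \(C_r\), \(D_r\) with \(r\) even, \(E_6\),
\(E_7\), \(E_8\), \(F_4\) or \(G_2\). Then, for every \(m\ge1\),
\[
 L(m)=\sum_{i=1}^r\left(\left\lfloor\frac{d_i-1}{2m}\right\rfloor
 +\left\lceil\frac{d_i-1}{2m}\right\rceil\right).
\]
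\end{theorem}

\begin{proof}
First suppose that \(w_0=-1\), so that the right-hand side is
\(\Gamma_{2m}\). The upper bound is \eqref{eq:upper}. Let \(e(w)\le m\),
and let \(w'\) be a reduction of \(w\). By Theorem~\ref{thm:exponent},
\(w'\) is elliptic and \(k(w')\le2m\). Take the \(w'\)-arc \(\gamma\) of
Lemma~\ref{lem:sturm}. Lemma~\ref{lem:jacobian}(ii) gives
\[
 \ell(w)\ge\ell(w')\ge\omega(\gamma)\ge\Gamma_{2m}.
\]

In type \(E_6\), the degrees are \(2,5,6,8,9,12\) and \(N=36\). The values
of \(\Lambda_{2m}\) are \(36,18,12,9,8\) for \(m=1,\ldots,5\), and \(6\)
for \(m\ge6\). Each is \(\max\{6,\lceil36/m\rceil\}\), so
\eqref{eq:trivial} gives the lower bound. For \(m=1,2,4\), the number
\(2m\) is regular \cite[Section~5]{Springer}, and \eqref{eq:regular}
applies. For all other \(m\) we have \(\Lambda_{2m}=\Gamma_{2m}\), and
\eqref{eq:upper} applies.
\end{proof}

\begin{corollary}
\label{cor:values}
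Suppose that \(w_0=-1\). An integer \(m\ge1\) is the exponent of an
oscillatory element if and only if \(m=\lceil k/2\rceil\) for some
\(k\ge2\) dividing one of the degrees.
\end{corollary}

\begin{proof}
If an element of \(W\) has an eigenvector \(v\) with eigenvalue of order
\(k\), then \(k\mid d_i\) for any \(i\) with \(f_i(v)\ne0\). Necessity thus
follows from Theorem~\ref{thm:exponent}. The exponent one always occurs.
If \(m=\lceil k/2\rceil\ge2\) and \(k\mid d_i\), then
\[
 \left\lceil\frac{d_i}{2m}\right\rceil\le\frac{d_i}k
 <\left\lceil\frac{d_i}{2m-2}\right\rceil .
\]
Hence \(\Gamma_{2m}<\Gamma_{2m-2}\), that is, \(L(m)<L(m-1)\). An element
attaining \(L(m)\) has exponent exactly \(m\).
\end{proof}

\begin{example}
In type \(E_8\), the degrees are \(2,8,12,14,18,20,24,30\).
For \(m=1,\ldots,15\), the values of \(L(m)\) are
\[
 120,\ 60,\ 40,\ 30,\ 24,\ 20,\ 18,\ 16,\ 14,\ 12,\ 12,\ 10,\ 10,\ 10,\ 8.
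\]
The largest exponent is \(15\), in agreement with
\cite[Theorem~3.5]{FominZelevinsky}. No oscillatory element has exponent
\(11\), \(13\) or \(14\).
\end{example}

In type \(D\) of odd rank, a comparison with type \(B\) loses at most one
factor.

\begin{proposition}
\label{prop:D}
In type \(D_r\) with \(r\ge5\) odd,
\(\Lambda_{2m}-1\le L(m)\le\Lambda_{2m}\) for every \(m\ge1\).
If \(2m\mid r-1\), then \(L(m)=\Lambda_{2m}\).
\end{proposition}

\begin{proof}
The degrees are \(2,4,\ldots,2r-2\) and \(d_r=r\). If \(r-1=2ma\) for an
integer \(a\), then \(2m\) is regular \cite[Section~5]{Springer}, and direct
summation gives \(\Lambda_{2m}=4ma^2+2a=N/m\). In this case
\eqref{eq:regular} applies. Otherwise \(\Lambda_{2m}=\Gamma_{2m}\), and
only the lower bound remains to be proved.

Regard the roots of \(D_r\) as the set \(\Psi\) of long roots of \(B_r\).
Let \(s_0,s_1,\ldots,s_{r-1}\) be the simple reflections of \(B_r\), with
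\(s_0\) short. Those of \(D_r\) are \(s_0s_1s_0,s_1,\ldots,s_{r-1}\), and
the longest element of \(D_r\) is \(-s_0\). The function \(\ell_\Psi\)
counts the letters other than \(s_0\) in a reduced list of type \(B_r\).

Let \(w\) in type \(D_r\) satisfy \(e(w)\le m\). Rewrite a reduced list
for \(w\) in the generators of \(B_r\), and append \(s_0\). The resulting
list \(Q\) has \(\ell(w)\) letters other than \(s_0\). Its \(m\)-fold
repetition has a sublist with product \((-s_0)s_0=-1\). Thus
\(e(\langle Q\rangle)\le m\) in type \(B_r\). By
Theorem~\ref{thm:exponent}, a reduction \(w'\) of \(\langle Q\rangle\) is
elliptic and has \(k(w')\le2m\). Lemma~\ref{lem:sturm} gives a regular
\(w'\)-arc with
\[
 \sum_{\alpha\in\Psi}\nu_\alpha\le\ell_\Psi(w')\le\ell(w).
\]

Repeat the proof of Lemma~\ref{lem:jacobian}(ii) for \(w'\)-arcs, with
\(p=2m\) and the basic invariants of \(D_r\). The first \(r-1\) may be
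taken invariant under \(B_r\). The last is the product of the coordinates,
and \(w'\) preserves it up to sign. The order of \(f_r(\gamma)\) therefore
lies in \(\frac12\Z\), and is at least \(a_r-\frac12\). After replacing
\(a_r\) by \(a_r-\frac12\), all entries of \(J\) again have nonnegative
order. Formula \eqref{eq:jacobian} now gives
\(\sum_{\alpha\in\Psi}\nu_\alpha\ge\Gamma_{2m}-1\).
\end{proof}

\section{Factor counts of oscillatory matrices}
\label{sec:5}

From now on \(W\) is the symmetric group on \(n\) letters, and we write
\[
 \Lambda_p(n)=\sum_{j=1}^{n-1}\left(\left\lfloor\frac jp\right\rfloor
 +\left\lceil\frac jp\right\rceil\right).
\]
Shifts do not preserve the exponent here. For \(n=4\), the lists
\((1,3,2)\) and \((3,2,1)\) have exponents two and three.
We replace the reduction by a symmetric configuration of flags.

Write \(n=qp+b\) with \(1\le b\le p\). Counting multiples of \(p\) gives
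\begin{equation}
\label{eq:layers}
 \Lambda_p(n)=n-1+\sum_{a\ge1}\max\{2(n-ap)-1,0\},
\end{equation}
and hence
\begin{equation}
\label{eq:closed}
 \Lambda_p(n)=(2q+1)n-pq(q+1)-(q+1)=\frac{n(n-1)+(b-1)(p-b)}p .
\end{equation}

\begin{lemma}
\label{lem:subadd}
For positive integers \(n_1,n_2\),
\[
 \Lambda_p(n_1+n_2)\le\Lambda_p(n_1)+\Lambda_p(n_2)
 +2\left\lceil\frac{n_1n_2}p\right\rceil .
\]
\end{lemma}

\begin{proof}
By the last expression in \eqref{eq:closed}, the difference of the two
sides depends only on \(n_1,n_2\) modulo \(p\). We may thus assume that
\(n_1,n_2\le p\), so that \(\Lambda_p(n_i)=n_i-1\).
If \(n_1+n_2\le p\), the left side is \(n_1+n_2-1\), and the claim is
clear. If \(n_1+n_2=p+c\) with \(c\ge1\), the left side is
\(n_1+n_2-2+2c\). The claim then follows from
\(n_1n_2-pc=(p-n_1)(p-n_2)\ge0\).
\end{proof}

\subsection{Flags with cyclic symmetry}

Write \(\pos(F,F')\in W\) for the relative position of two complete flags
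in \(\C^n\). The flags are \emph{opposite} when this position is \(w_0\).
The first case of the next proof is a dimension count in the manner of
Scott's inequality \cite{Scott}.

\begin{lemma}
\label{lem:index}
Let \(g\in GL_n(\C)\) satisfy \(g^p=I\), and let \(F\) be a complete flag.
Suppose that no nonzero nilpotent matrix preserves all the flags \(g^aF\).
Then
\[
 \ell(\pos(F,gF))\ge\Lambda_p(n).
\]
\end{lemma}

\begin{proof}
We use induction on \(n\). Let \(\fg\) be the algebra of all
\(n\)-by-\(n\) matrices, let \(\fb\) be the subalgebra preserving \(F\),
and put \(\tau(\xi)=g\xi g^{-1}\). The length in question is
\[
 \ell=\dim(\fb+\tau\fb)-\dim\fb .
\]
Under the trace form, the annihilator of \(\fb\) is the set of nilpotent
elements of \(\fb\). The algebra \(\mathcal E=\fb\cap\fg^\tau\), where
\(\fg^\tau\) is the centralizer of \(g\), preserves every \(g^aF\).
It therefore has no nonzero nilpotent element.

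First suppose that the only idempotents of \(\mathcal E\) are \(0\) and
\(I\). Each element of \(\mathcal E\) then has a single eigenvalue, so
\(\mathcal E=\C I\). Consider
\[
 \psi:\fg\longrightarrow\fg/(\fb+\tau\fb),\qquad
 \psi(\xi)=\tau\xi-\xi .
\]
A functional on the target that annihilates the image is represented by a
nilpotent element of \(\fb\) fixed by \(\tau\), and so is zero. Thus
\(\psi\) is onto, and its kernel has dimension \(\dim\fb+\ell\).
The kernel contains \(\fb+\fg^\tau\). Hence \(\ell\ge\dim\fg^\tau-1\).

Let \(\mu_1,\ldots,\mu_p\) be the multiplicities of the \(p\)th roots of
unity as eigenvalues of \(g\). Since \((\mu_j-q)(\mu_j-q-1)\ge0\),
\[
 \dim\fg^\tau=\sum_{j=1}^p\mu_j^2\ge(2q+1)n-pq(q+1).
\]
By \eqref{eq:closed}, this gives \(\ell\ge\Lambda_p(n)\). The case
\(n=1\) is included.

Now suppose that \(\mathcal E\) has another idempotent. It splits
\(\C^n=E_1\oplus E_2\), compatibly with \(g\) and with every subspace of
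\(F\). Put \(n_i=\dim E_i\) and \(\fb_{ij}=\fb\cap\Hom(E_i,E_j)\).
Then \(\fb\) is the direct sum of the four spaces \(\fb_{ij}\), and
\(\tau\) preserves each \(\Hom(E_i,E_j)\). Thus
\[
 \ell=\sum_{i,j}\ell_{ij},\qquad
 \ell_{ij}=\dim(\fb_{ij}+\tau\fb_{ij})-\dim\fb_{ij}.
\]
The algebra \(\fb_{ii}\) is the stabilizer of the complete flag induced on
\(E_i\), and the hypothesis passes to \(E_i\). By induction,
\(\ell_{ii}\ge\Lambda_p(n_i)\).

Put \(H=\Hom(E_1,E_2)\) and \(H_a=\tau^a\fb_{12}\) for \(a\in\Z/p\).
All elements of \(H\) are nilpotent, so \(\bigcap_aH_a=0\).
Likewise \(\bigcap_a\tau^a\fb_{21}=0\). The annihilator of \(\fb_{12}\) in
\(\Hom(E_2,E_1)\) is \(\fb_{21}\), so the second equality gives
\(\sum_aH_a=H\). Consider
\[
 \bigoplus_{a\in\Z/p}H/H_a\longrightarrow
 \bigoplus_{a\in\Z/p}H/(H_a+H_{a+1}),\qquad
 (\xi_a)\longmapsto(\xi_a-\xi_{a+1}).
\]
A functional annihilating the image has all its components equal to one
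functional on \(H\), which vanishes on every \(H_a\). It is therefore zero.
Hence the map is onto, and its kernel has dimension \(p\ell_{12}\).
The diagonal embeds \(H\) in this kernel. Thus
\(\ell_{12}\ge\lceil n_1n_2/p\rceil\), and the same bound holds for
\(\ell_{21}\). Lemma~\ref{lem:subadd} completes the induction.
\end{proof}

Call \(w\) \emph{mirror-symmetric} if \(w_0ww_0=w\). This means that
replacing each index \(i\) by \(n-i\) in a factor list for \(w\) leaves the
Demazure product unchanged.

\begin{lemma}
\label{lem:symmetric}
Let \(e(w)\le m\). Put \(p=2m+1\); if \(w\) is mirror-symmetric, one may
also take \(p=2m\). Then there are \(g\) and \(F\) satisfying the
hypotheses of Lemma~\ref{lem:index}, with \(\pos(F,gF)\le w\).
\end{lemma}

\begin{proof}
A \emph{chain} of length \(j\) will mean a sequence of flags
\(F_0,\ldots,F_j\) with \(\pos(F_{a-1},F_a)\le w\) for \(1\le a\le j\).
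The chains of length \(j\) with a given \(F_0\) form an iterated bundle of
Schubert varieties, locally trivial in the Zariski topology. This variety
is irreducible and rational. The generic position of \(F_a\) and
\(F_{a+c}\) on it is \(w^{*c}\). Hence these two flags are opposite on a
dense open subset whenever \(c\ge m\).

For \(j\ge m\), let \(Y_j\) be the variety of chains of length \(j\) with
two given opposite flags as ends. The unipotent radical \(U\) of the
stabilizer of \(F_0\) acts simply transitively on the flags opposite to
\(F_0\). Thus \(U\times Y_j\) is a dense open subset of the variety just
described. In particular, \(Y_j\) is irreducible and unirational.

Let \(Z\) be the projective variety of closed chains
\((F_a)_{a\in\Z/p}\). The cyclic shift \(\sigma\) acts on \(Z\) and
commutes with \(SL_n\). Let \(Z_a\) be the open subset on which \(F_a\)
and \(F_{a+m}\) are opposite. The shift permutes these subsets cyclically.
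Each is an image of \(SL_n\times Y_m\times Y_{p-m}\), and so is irreducible
and unirational. Two of them that meet have the same closure.

We claim that the \(Z_a\) have a common point. Suppose that \(p=2m+1\).
Choose a chain \(F_m,\ldots,F_{2m+1}\) in which \(F_{2m+1}\) is opposite to
both \(F_m\) and \(F_{m+1}\). Close it by a chain of length \(m\) from
\(F_0=F_{2m+1}\) to \(F_m\). The result lies in \(Z_0\cap Z_{m+1}\).
Applying \(\sigma\) shows that \(Z_a\) and \(Z_{a+m+1}\) have the same
closure for every \(a\). Since \(m+1\) is prime to \(p\), all the \(Z_a\)
are dense open subsets of one irreducible variety. This proves the claim
for \(p=2m+1\).

Suppose instead that \(p=2m\) and \(w\) is mirror-symmetric. Let
\(F^\perp\) be the flag of Hermitian orthogonal complements of \(F\).
It is opposite to \(F\), and
\[
 \pos(F^\perp,F'^\perp)=w_0\pos(F,F')w_0 .
\]
Choose a chain from \(F_0\) to \(F_m=F_0^\perp\) of length \(m\), and put
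\(F_{a+m}=F_a^\perp\). This closed chain lies in every \(Z_a\).

In both cases, the closure \(X\) of \(Z_0\) is an irreducible unirational
projective variety, stable under \(\sigma\) and \(SL_n\).
Let \(\mathcal L\) be the tensor product of the Pl\"ucker line bundles of
all the subspaces \(F_a^{(k)}\), where \(k\) denotes dimension and
\(1\le k<n\). This bundle is ample, and \(\sigma\) and \(SL_n\) act on it
compatibly. The product
\[
 \prod_{a\in\Z/p}\ \prod_{k=1}^{n-1}
 \det\bigl(F_a^{(k)},F_{a+m}^{(n-k)}\bigr)
\]
is an \(SL_n\)-invariant section of \(\mathcal L^2\). It is nonzero at a
common point of the \(Z_a\), so the semistable locus \(X^{ss}\) is
nonempty.

The quotient \(X^{ss}/\!/SL_n\) is therefore an irreducible unirational
projective variety. Its points correspond to the closed orbits in
\(X^{ss}\), and these orbits are affine \cite[Chapter~1]{MFK}.
By Lemma~\ref{lem:fixed}, one of them is preserved by \(\sigma\).
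Let \((F_a)\) lie in this orbit. Then some \(g\in SL_n\) satisfies
\(gF_a=F_{a+1}\) for all \(a\).

Let \(\mathcal A\) be the algebra of matrices preserving every \(F_a\).
It is triangular, so its nilpotent elements form an ideal \(\mathcal N\).
The group \(I+\mathcal N\) is a connected normal unipotent subgroup of the
stabilizer of \((F_a)\) in \(SL_n\). That stabilizer is reductive, because
the orbit is affine \cite{Matsushima}. Hence \(\mathcal N=0\).

Finally, \(g^p\in\mathcal A\). Choose a \(p\)th root \(h\) of \(g^p\) that
is a polynomial in \(g^p\). It commutes with \(g\) and fixes every \(F_a\).
The matrix \(gh^{-1}\) and the flag \(F_0\) have the required properties.
\end{proof}

\subsection{Factor counts and least exponents}

\begin{theorem}
\label{thm:matrix}
For oscillatory matrices of order \(n\ge2\) and every \(m\ge1\),
\begin{equation}
\label{eq:matrix}
 \Lambda_{2m+1}(n)\le L(m)\le\Lambda_{2m}(n).
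\end{equation}
Every mirror-symmetric \(w\) with \(e(w)\le m\) satisfies
\(\ell(w)\ge\Lambda_{2m}(n)\). When \(n\) is even, some mirror-symmetric
\(w\) attains this bound.
\end{theorem}

\begin{proof}
Both lower bounds follow from Lemmas~\ref{lem:symmetric}
and~\ref{lem:index}.

For the upper bound, put \(p=2m\) and write \(n=qp+b\) with
\(1\le b\le p\). Consider the vector with the \(n\) coordinates
\[
 j\,e^{2\pi\ii a/p}\,t^{1/p}\quad(1\le j\le q,\ a\in\Z/p),
 \qquad
 (q+1)\,e^{2\pi\ii a/b}\,t^{1/b}\quad(a\in\Z/b).
\]
Its projection \(\gamma\) to the hyperplane of coordinate sum zero is an
arc for a permutation with \(q\) cycles of length \(p\) and one of length
\(b\). The difference of two coordinates in the last group has order
\(1/b\). Every other difference has order \(1/p\). Thus \(\gamma\) is
regular, its order is at least \(1/p\), and
\[
 \omega(\gamma)=\frac{n(n-1)-b(b-1)}p+b-1=\Lambda_p(n)
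\]
by \eqref{eq:closed}. Lemma~\ref{lem:list} gives the upper bound.

If \(n\) is even, then so is \(b\), and the coordinates occur in opposite
pairs. Once the path \(y\) in the proof of Lemma~\ref{lem:list} is
normalized to start in \(C\), it is fixed pointwise by \(-w_0\).
Every open chamber that it meets is then \(uC\) with \(u\)
mirror-symmetric. The element \(\langle Q\rangle\) is a Demazure product of
quotients \(u^{-1}u'\) of such elements, so it too is mirror-symmetric.
\end{proof}

\begin{corollary}
\label{cor:exponent}
Let \(L\ge n-1\), and let \(p\ge2\) be the least integer with
\(\Lambda_p(n)\le L\). Among oscillatory matrices of order \(n\) with at
most \(L\) factors on each triangular side, the least exponent is
\(\lfloor p/2\rfloor\) or \(\lceil p/2\rceil\). In particular, it is
\(p/2\) when \(p\) is even. A symmetric integer matrix of determinant one
in this class has exponent at most \(\lceil p/2\rceil\).
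\end{corollary}

\begin{proof}
For \(m=\lceil p/2\rceil\), we have
\(L(m)\le\Lambda_{2m}(n)\le\Lambda_p(n)\le L\). Conversely, \(L(m)\le L\)
gives \(\Lambda_{2m+1}(n)\le L\). Hence \(2m+1\ge p\), that is,
\(m\ge\lfloor p/2\rfloor\).
\end{proof}

\begin{corollary}
\label{cor:gap}
Put \(q=\lfloor(n-1)/(2m)\rfloor\). Then
\[
 0\le\Lambda_{2m}(n)-L(m)\le\min\left\{q(q+1),\frac m2\right\}
 \le\frac{n^{2/3}}2 .
\]
Thus \(L(m)/\Lambda_{2m}(n)\to1\) as \(n\to\infty\), uniformly in \(m\).
Equality \(L(m)=\Lambda_{2m}(n)\) holds if \(n\le2m\), if
\(n\equiv-1,0,1\) or \(2\pmod{2m}\), or if \(m\le3\).
\end{corollary}

\begin{proof}
Put \(p=2m\) and \(n=qp+b\). Comparing the first \(q\) terms of
\eqref{eq:layers} for \(p\) and \(p+1\) gives
\(\Lambda_p(n)-\Lambda_{p+1}(n)\le q(q+1)\). By \eqref{eq:closed},
\[
 \Lambda_p(n)-\frac Nm=\frac{(b-1)(p-b)}p<\frac m2 .
\]
The bound by the minimum now follows from \eqref{eq:matrix} and
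\eqref{eq:trivial}. The cube of this minimum is at most
\(2q^2\cdot m^2/4\le n^2/8\). Since \(\Lambda_p(n)\ge n-1\), the limit
follows.

If \(n\le2m\), then \(q=0\). If \(b\in\{1,2,p-1,p\}\), the displayed
difference is less than one. The only other cases with \(m\le3\) are
\(m=3\) and \(b\in\{3,4\}\), where the difference equals one. An element
\(w\) with \(e(w)\le3\) and \(\ell(w)=N/3\) would satisfy \(w^3=w_0\).
It would then be mirror-symmetric, contrary to Theorem~\ref{thm:matrix}.
\end{proof}

\begin{example}
Let \(n=150\) and \(m=50\). Inequality \eqref{eq:xie} gives
\(L(50)\ge200\), and \eqref{eq:trivial} gives \(L(50)\ge224\).
Theorem~\ref{thm:matrix} gives \(246\le L(50)\le248\). With \(240\) factors
on each side, \eqref{eq:trivial} allows the exponent \(47\).
Corollary~\ref{cor:exponent}, with \(p=104\), shows that the least exponent
is exactly \(52\).
\end{example}

\section{Conclusion}

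The number of factors needed for a prescribed exponent is governed by the
degrees of the Weyl group. It equals \(\Lambda_{2m}\) in every simple group
outside type \(A\) and type \(D\) of odd rank. When \(w_0=-1\), the
exponent itself is unchanged by shifts and can be read from the eigenvalues
of an elliptic class. For matrices, \(\Lambda_p(n)\) locates the least
exponent to within one at every factor count from \(n-1\) to \(\binom n2\).

We have not proved that \(L(m)=\Lambda_{2m}\) always holds in the two
remaining types. In type \(D\) of odd rank, one factor is undecided. For
matrices, the gap arises because the proof of Lemma~\ref{lem:symmetric}
needs either one extra step in the closed chain or mirror symmetry to make
the sets \(Z_a\) meet. We conjecture that equality holds in both types.

\end{document}
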